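# Large Solutions and Sharp Solvability Thresholds for Nonlocal Fordy–Kulish Equations on Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the T-symmetric and PT-symmetric nonlocal Fordy–Kulish equations on every Hermitian symmetric space, with data prescribed at one end of a time interval $[-T,T]$. The data must lie in a ball of the spectral norm whose real diameter is $[-\alpha_0(x),\beta_0(x)]$. A regular solution exists for every $T$ if $\|\alpha_0\|_1\|\beta_0\|_1\le1$, and for a given $T$ if $4T\|\alpha_0\|_\infty\|\beta_0\|_\infty<1/e$. Both constants are optimal. The focusing sign requires $\alpha_0=\beta_0$, while the defocusing sign allows arbitrarily large data. Examples are given on $SU(4)/S(U(2)\times U(2))$ and on $\mathbb{CP}^N$.

## 1. Introduction

The AKNS system
$$a\,q_t=q_{xx}+2q^2p,\qquad -a\,p_t=p_{xx}+2p^2q \tag{1.1}$$
admits the Ablowitz–Musslimani reductions $p(t,x)=\epsilon\,\overline{q(\epsilon_1t,\epsilon_2x)}$, where $\epsilon^2=\epsilon_1^2=\epsilon_2^2=1$ [1]. Gürses [2] extended them to the Fordy–Kulish (FK) system [3] on Hermitian symmetric spaces. For each $\epsilon$ there are three nonlocal equations:

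1. T-symmetric: $(\epsilon_1,\epsilon_2)=(-1,1)$, with $a$ real.
2. P-symmetric: $(\epsilon_1,\epsilon_2)=(1,-1)$, with $a$ imaginary.
3. PT-symmetric: $(\epsilon_1,\epsilon_2)=(-1,-1)$, with $a$ real.

Reference [2] shows that these reductions are consistent, and anticipates singular solitons. It does not determine which data give regular solutions. Further reductions and solitons were studied in [4]. The existence theorems known to us for the Ablowitz–Musslimani equation concern imaginary $a$ and small data [5, 6, 7].

For real $a$, system (1.1) couples a forward and a backward heat equation. In this form it occurs in mean field games [8, 9], where monotonicity handles positive scalar solutions of the defocusing equation. It also occurs in the weak noise theory of the KPZ equation. There Krajenbrink and Le Doussal solved it for delta data, using random walks, and found that the main branch ends when the product of the two masses is one [10]. They also treated flat data [11] and matrix delta data [12]. Tsai [13] gave a rigorous treatment of the real scalar system with delta terminal data. Nonexistence on long time intervals, for mean field games with other boundary conditions, appears in [14].

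In this letter we give an existence theory for the T- and PT-symmetric equations, four of the six nonlocal FK equations of [2]. It covers complex, noncommuting data on all Hermitian symmetric spaces, including the exceptional ones. Theorem 3.1 reduces solvability to a pair of scalar inequalities. Section 4 treats the scalar problem for general positive data, and Theorems 5.1 and 5.2 give the resulting criteria and their optimality. To our knowledge the comparison theorem and the exact $L^1$ criterion are new even for one complex field.

## 2. Fordy–Kulish System

The curvature tensor of a Hermitian symmetric space defines a Jordan triple product $\{x,y,z\}$ on its tangent space $V$, antilinear in $y$ [15]. For matrices, $\{x,y,x\}=xy^\dagger x$. Let $a$ be real, and rescale time so that $a=1$. With $p=-\bar w$ and the normalization of [2, Example 1], the FK system takes the Jordan form [16]
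$$q_t=q_{xx}-2\{q,w,q\},\qquad -w_t=w_{xx}-2\{w,q,w\}. \tag{2.1}$$

A space of tube type has as tangent space the complexification $W$ of a Euclidean Jordan algebra $W_{\mathbb R}$, with unit $I$ and conjugation $*$. There $\{x,y,x\}=U_xy^*$, where $U_xy=2x(xy)-x^2y$.

Every other irreducible $V$ is a subtriple of such a $W$. Rectangular matrices embed in square ones, skew matrices of odd size in those of even size, and the $E_6$ triple in the $E_7$ triple. Any maximal tripotent of $W$ can serve as $I$. Hence any given tripotent $c=\{c,c,c\}$ of $V$ may be assumed to be an idempotent of $W_{\mathbb R}$. We work in $W$ and will show that solutions stay in $V$.

Let $\|\cdot\|$ be the spectral norm. We use the following standard facts [15, 17, 18].

* $\|\{x,y,z\}\|\le\|x\|\|y\|\|z\|$. Linear and antilinear triple automorphisms, including $*$, are isometries. On $W_{\mathbb R}$ the norm is the largest modulus of an eigenvalue.
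* For $-1<\lambda<1$, the map $g_\lambda(\zeta)=(\zeta+\lambda I)(I+\lambda\zeta)^{-1}$ is a bijection of the closed unit ball, with inverse $g_{-\lambda}$.
* The derivative of $x\mapsto x^{-1}$ is $-U_x^{-1}=-U_{x^{-1}}$.

Define
$$G(z,\alpha,\beta)=\Big\|z-\frac{\beta-\alpha}2I\Big\|-\frac{\alpha+\beta}2,\qquad \Delta(\alpha,\beta)=\{z:\ G(z,\alpha,\beta)\le0\}. \tag{2.2}$$
The function $G$ is Lipschitz, jointly convex, and nonincreasing in $\alpha$ and in $\beta$. Moreover
$$G(z,\alpha+d,\beta+d)=G(z,\alpha,\beta)-d.$$
Elements of $\Delta(\alpha,\beta)$ have norm at most $\max(\alpha,\beta)$. An element $z\in W_{\mathbb R}$ belongs to $\Delta(\alpha,\beta)$ exactly when $-\alpha I\le z\le\beta I$.

**Lemma 2.1.** *Let $\alpha,\beta,\tilde\alpha,\tilde\beta\ge0$, $w\in\Delta(\tilde\alpha,\tilde\beta)$ and $z\in\Delta(\alpha,\beta)$. Put*
$$X=(z,\alpha,\beta),\qquad F(X)=\big(-2\{z,w,z\},\ 2\tilde\beta\alpha^2,\ 2\tilde\alpha\beta^2\big).$$
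*Then $G(X+hF(X))\le Ch^2$ for $0\le h\le h_0$. The constants $C$ and $h_0$ depend only on an upper bound for $\alpha,\beta,\tilde\alpha,\tilde\beta$.*

*Proof.* By continuity we may assume $\alpha,\beta>0$. The flow of $\dot X=F(X)$ equals $X+hF(X)+O(h^2)$, so it suffices to show that this flow preserves $G\le0$. Set
$$\rho=\tfrac12(\beta^{-1}+\alpha^{-1}),\qquad \eta=\tfrac12(\beta^{-1}-\alpha^{-1}),\qquad y=z(I-\eta z)^{-1}.$$
Write $z=\frac{\alpha+\beta}2(\zeta+\lambda I)$ with $\lambda=\frac{\beta-\alpha}{\beta+\alpha}$. Then
$$I-\eta z=\frac{I+\lambda\zeta}{1-\lambda^2},\qquad \rho y=g_\lambda(\zeta).$$
Thus $z\in\Delta(\alpha,\beta)$ exactly when $I-\eta z$ is invertible and $\|y\|\le1/\rho$.

Along the flow, $\dot\rho=-(\tilde\alpha+\tilde\beta)$ and $\dot\eta=\tilde\beta-\tilde\alpha$. For invertible $z$ we have $y^{-1}=z^{-1}-\eta I$ and $\frac{d}{dh}z^{-1}=2w^*$. Therefore
$$\dot y=-U_y\big(2w^*-(\tilde\beta-\tilde\alpha)I\big).$$
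By density this identity holds whenever $y$ is defined. The bracket has norm at most $\tilde\alpha+\tilde\beta$, so the upper derivative of $\|y\|$ is at most $(\tilde\alpha+\tilde\beta)\|y\|^2$. The function $1/\rho$ satisfies the corresponding equality. Hence $\|y\|\le1/\rho$ persists while $y$ is defined. Since $G\le0$ is a closed condition that implies invertibility of $I-\eta z$, the element $y$ remains defined. ∎

## 3. Nonlocal Fordy–Kulish System

For any function $y$ put $y^\sharp(t,x)=y(-t,\epsilon_2x)$. Let $\theta$ be a linear or antilinear automorphism of the triple product with $\theta^2=1$. The constraint $w=\theta q^\sharp$ makes the two equations (2.1) equivalent. We study the problem
$$q_t=q_{xx}-2\{q,\theta q^\sharp,q\}\quad(|t|<T),\qquad q(-T,x)=\phi(x). \tag{3.1}$$
The T-symmetric ($\epsilon_2=1$) and PT-symmetric ($\epsilon_2=-1$) equations of [2] correspond to $\theta=-\epsilon$. The datum is placed at $t=-T$ because a datum at $t=0$ would already require solving the linearized equation backward in time.

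All data and coefficients are bounded and uniformly continuous. Solutions are sought in the space $\mathcal B$ of such functions on $[-T,T]\times\mathbb R$. With $H_t=e^{t\partial_x^2}$, an inequality $y_t\ge y_{xx}+F$ means
$$y(t)\ge H_{t-s}y(s)+\int_s^tH_{t-\tau}F(\tau)\,d\tau\qquad(s<t).$$
Equations are understood in the same way. By parabolic regularity, solutions of (3.1) are smooth for $|t|<T$.

The next lemma uses the invariant convex set argument of Weinberger [19].

**Lemma 3.1.** *Let $\alpha,\beta,\tilde\alpha,\tilde\beta\in\mathcal B$ be nonnegative, and let $w\in\mathcal B$ take values in $\Delta(\tilde\alpha,\tilde\beta)$. Suppose that*
$$\alpha_t\ge\alpha_{xx}+2\tilde\beta\alpha^2,\qquad \beta_t\ge\beta_{xx}+2\tilde\alpha\beta^2 .$$
*If $q\in\Delta(\alpha,\beta)$ initially, then the solution of $q_t=q_{xx}-2\{q,w,q\}$ exists on the whole time interval and stays in $\Delta(\alpha,\beta)$.*

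*Proof.* A unique local solution exists by contraction, and it continues as long as it is bounded. Put $X=(q,\alpha,\beta)$ and $d(t)=\sup_x\max(G(X),0)$.

Up to a uniform error $o(h)$, the first component of $X(t+h)$ equals that of $H_h(X+hF(X))(t)$, and the other two components are at least as large. Monotonicity of $G$ and Jensen's inequality give
$$G(X(t+h,x))\le\sup_{x'}G(X+hF(X))(t,x')+o(h).$$
The triple $X_d=(q,\alpha+d,\beta+d)$ has $G(X_d)\le0$. By Lemma 2.1,
$$G(X+hF(X))=d+G(X_d+hF(X))\le d+Lhd+Ch^2,$$
where $L$ and $C$ are locally uniform in $t$. So the upper right derivative of the continuous function $d$ is at most $Ld$, and $d\equiv0$. This also bounds $q$. ∎

We call $\alpha,\beta\in\mathcal B$ a **barrier** if both have positive infimum and
$$\alpha_t\ge\alpha_{xx}+2\alpha^2\beta^\sharp,\qquad \beta_t\ge\beta_{xx}+2\beta^2\alpha^\sharp. \tag{3.2}$$

**Theorem 3.1.** *Let $(\alpha,\beta)$ be a barrier, and suppose that $\theta I=I$ or $\alpha=\beta$. Suppose that for some $0<\kappa<1$,*
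$$\phi(x)\in\Delta\big(\kappa\alpha(-T,x),\kappa\beta(-T,x)\big)\quad\text{for all }x.$$
*Then (3.1) has exactly one solution with values in $\Delta(\alpha,\beta)$. This solution does not depend on the choice of barrier, and it depends real-analytically on $\phi$ in the supremum norm. It stays in every $\theta$-invariant real subtriple containing the values of $\phi$.*

*Proof.* We use the Earle–Hamilton theorem [20]. If a holomorphic map sends a bounded domain of a Banach space into a subset at positive distance from its complement, then it has a unique fixed point, to which all its orbits converge.

The set $\mathcal D=\{y\in\mathcal B:\ \sup G(y,\alpha,\beta)<0\}$ is bounded, open and convex, and contains $0$. For $y\in\overline{\mathcal D}$, let $\Phi(y)$ solve
$$q_t=q_{xx}-2\{q,\theta y^\sharp,q\},\qquad q(-T)=\phi .$$
Our assumption on $\theta$ gives $\theta y^\sharp\in\Delta(\alpha^\sharp,\beta^\sharp)$. Since $\kappa\ge\kappa^2$, the pair $(\kappa\alpha,\kappa\beta)$ satisfies the inequalities of Lemma 3.1 with $\tilde\alpha=\alpha^\sharp$ and $\tilde\beta=\beta^\sharp$. So $\Phi(y)$ exists and lies in $\Delta(\kappa\alpha,\kappa\beta)$. Consequently
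$$G(\Phi(y),\alpha,\beta)\le-(1-\kappa)\inf\min(\alpha,\beta)<0,$$
and $\Phi(\overline{\mathcal D})$ is at positive distance from the complement of $\mathcal D$.

The solution of this Cauchy problem is holomorphic in $\phi$ and in the coefficient $(\theta y^\sharp)^*$. Thus $\Phi$ is holomorphic or antiholomorphic, and $\Psi=\Phi\circ\Phi$ is holomorphic. Let $q$ be the unique fixed point of $\Psi$. Then $\Phi(q)$ is also fixed by $\Psi$, so $\Phi(q)=q$. Any solution with values in $\Delta(\alpha,\beta)$ is a fixed point of $\Phi$ in $\overline{\mathcal D}$, hence lies in $\mathcal D$ and equals $q$.

The formula $q=\lim\Phi^n(0)$ does not involve the barrier. Each iterate stays in any $\theta$-invariant real subtriple containing the datum, so $q$ does too.

Finally, for small $s>0$ the map $\Psi+s(\Psi-q)$ preserves $\mathcal D$ and fixes $q$. Cauchy's estimate for its iterates shows that $(1+s)^n\Psi'(q)^n$ is bounded. Hence $1-\Psi'(q)$ is invertible, and so is $1-\Phi'(q)$. The analytic implicit function theorem gives the dependence on $\phi$. ∎

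## 4. Scalar AKNS System

With $u=\beta$ and $v=\alpha^\sharp$, equality in (3.2) becomes
$$u_t=u_{xx}+2u^2v,\qquad -v_t=v_{xx}+2v^2u. \tag{4.1}$$
We construct solutions by a Wiener–Hopf form of the Zakharov–Shabat dressing method [21]. It is related to the random walk expansion in [10].

Let $f_0,g_0\ge0$ belong to $L^1\cap C_0$, where $C_0$ denotes continuous functions vanishing at infinity. Write $A=\int f_0$ and $B=\int g_0$, and put $f=H_{t+T}f_0$ and $g=H_{T-t}g_0$. Suppressing $t$, define $u_0=f$ and
$$u_n(x)=\int_{(0,\infty)^{2n}}f(x+s_1)\,g(x+s_1-s_2)\,f(x+s_3-s_2)\cdots g(x+s_{2n-1}-s_{2n})\,f(x-s_{2n})\,ds. \tag{4.2}$$
Define $v_n$ by exchanging $f$ and $g$. Bounding the first or the last factor and integrating the others gives
$$0\le u_n(x)\le(AB)^n\min\Big(\sup_{y\ge x}f,\ \sup_{y\le x}f\Big), \tag{4.3}$$
and similarly for $v_n$.

**Lemma 4.1.** *If $AB<1$, then $u=\sum u_n$ and $v=\sum v_n$ belong to $\mathcal B$, vanish uniformly as $|x|\to\infty$, and solve (4.1). For arbitrary $A$ and $B$,*
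$$(\partial_t-\partial_x^2)u_n=2\sum_{i+j+l=n-1}u_iv_ju_l,\qquad(-\partial_t-\partial_x^2)v_n=2\sum_{i+j+l=n-1}v_iu_jv_l. \tag{4.4}$$

*Proof.* Let $AB<1$. Convergence and decay follow from (4.3). For $|t|<T$ put $\sigma=\mathrm{diag}(1,-1)$ and
$$k(s)=\begin{pmatrix}0&f(x-s)\\ g(x+s)&0\end{pmatrix},\qquad (Ky)(s)=\int_0^\infty k(s-s')y(s')\,ds'.$$
On bounded matrix functions, with the entrywise supremum norm, $\|K^2\|\le AB$. So $M=1-K$ is invertible. The function $r=M^{-1}k$ is smooth, with bounded $s$-derivatives, which we denote by primes.

Split $R_j=\partial_s^jr|_{s=0}$ into its diagonal part $D_j$ and off-diagonal part $N_j$. The Neumann series shows that $N=N_0$ has entries $N_{12}=u$ and $N_{21}=v$.

We have $k_x=-\sigma k'$, $k_t=\sigma k''$ and $(Ky)'=Ky'+k\,y(0)$. Differentiating $Mr=k$ therefore gives
$$Mr_x=-\sigma r',\quad Mr_t=\sigma r'',\quad Mr'=k'+kR_0,\quad Mr''=k''+k'R_0+kR_1 .$$
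Since $\sigma k=-k\sigma$, we also have $M[\sigma,y]=2\sigma y-\sigma My-(My)\sigma$. It follows that
$$M[\sigma,r']=2\sigma r'+2k\sigma N,\qquad M[\sigma,r'']=2\sigma r''+2k'\sigma N+2k\sigma N_1 .$$
Using $k=Mr$ and $k'=M(r'-rR_0)$, and inverting $M$, we obtain
$$r_x=-\tfrac12[\sigma,r']+r\sigma N,\qquad r_t=\tfrac12[\sigma,r'']-(r'-rR_0)\sigma N-r\sigma N_1 .$$
Evaluate these equations, and the $s$-derivative of the first, at $s=0$:
$$D_{0,x}=-\sigma N^2,\qquad N_1=D_0N-\sigma N_x,\qquad N_{1,x}=-\sigma N_2+D_1\sigma N,$$
$$N_t=\sigma N_2-D_1\sigma N+(D_0^2+N^2)\sigma N-D_0\sigma N_1 .$$
Substituting the first three relations in the last gives $N_t=\sigma(N_{xx}+2N^3)$, which is (4.1).

To obtain (4.4), replace $(f,g)$ by $(\lambda f,\lambda g)$ with $\lambda$ small and compare powers of $\lambda$. ∎

**Theorem 4.1.** *Consider (4.1) with $u(-T)=\mu\ge0$ and $v(T)=\nu\ge0$.*

*(a) If $\|\mu\|_1\|\nu\|_1>1$, there is no bounded real solution for any sufficiently large $T$.*

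*(b) If $\mu$ and $\nu$ are constants with $4T\mu\nu>1/e$, there is no bounded real solution.*

*Proof.* A bounded real solution is nonnegative, because each equation is a linear heat equation with potential $2uv$.

(b) Iterate the Duhamel equations starting from zero. The iterates increase, are independent of $x$, and are bounded by any given solution. Their limit is an $x$-independent solution. For this solution $\omega=uv$ is constant and satisfies $\omega=\mu\nu e^{4T\omega}$. This forces $4T\mu\nu\le1/e$.

(a) Suppose that solutions exist for arbitrarily large $T$. We have $u(-T+1)\ge H_1\mu>0$ and $v(T-1)\ge H_1\nu>0$. Replace $T-1$ by $T$. We can then choose $\eta>0$ and continuous $f_0,g_0\ge0$ supported in some $[-R,R]$, all independent of $T$, such that $AB>1$ and
$$u(-T)\ge f_0+\eta,\qquad v(T)\ge g_0+\eta\qquad\text{on }[-R,R].$$

*Comparison with the series.* For $j\ge1$, the first and last factors in (4.2) show that $u_j(-T,\cdot)$ vanishes outside $[-R,R]$. Bounding one factor $g$ by its supremum gives
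$$u_j(-T,\cdot)\le(8\pi T)^{-1/2}A^{j+1}B^j.$$
The same applies to $v_j(T,\cdot)$, with $A$ and $B$ exchanged. So for fixed $n$ and large $T$ we have $\sum_{j\le n}u_j\le u$ at $t=-T$ and $\sum_{j\le n}v_j\le v$ at $t=T$. Induction on the partial sums, using (4.4), extends both inequalities to the whole strip.

*An upper bound.* The functions $\hat u(\tau,y)=\sqrt T\,u(T\tau,\sqrt Ty)$ and $\hat v(\tau,y)=\sqrt T\,v(T\tau,\sqrt Ty)$ solve (4.1). Since $v\ge g$, we have $\hat v\ge c_0>0$ on $[0,\frac12]\times[-1,1]$, uniformly for large $T$. Following Kaplan [22], put
$$\psi(y)=\frac\pi4\cos\frac{\pi y}2,\qquad Y(\tau)=\int_{-1}^1\hat u\,\psi\,dy.$$
Integration by parts and Jensen's inequality give $Y'\ge-\frac{\pi^2}4Y+2c_0Y^2$. Since $Y$ is finite on $[0,\frac12]$, we obtain $Y(0)\le C_1$, with $C_1$ independent of $T$.

*A lower bound.* Let $\gamma(y)=(4\pi)^{-1/2}e^{-y^2/4}$. As $T\to\infty$, the functions $\sqrt Tf(0,\sqrt Ty)$ and $\sqrt Tg(0,\sqrt Ty)$ tend to $A\gamma(y)$ and $B\gamma(y)$. Fatou's lemma and $u\ge u_n$ give $\int_{-1}^1\psi\,\Gamma_n\le C_1$ for every $n$, where
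$$\Gamma_n(y)=A^{n+1}B^n\int_{(0,\infty)^{2n}}\prod_{j=0}^{2n}\gamma\big(y+(-1)^j(s_{j+1}-s_j)\big)\,ds,\qquad s_0=s_{2n+1}=0 .$$
For almost every list of $2n+1$ steps with sum zero, exactly one cyclic shift has all its proper partial sums positive. This is the cyclic lemma [23]. Hence
$$\Gamma_n(0)=(4\pi)^{-1/2}(2n+1)^{-3/2}A^{n+1}B^n .$$
The identity $\gamma(y+\xi)=\gamma(\xi)e^{-y^2/4-y\xi/2}$ and the inequality $\cosh\ge1$ give
$$\Gamma_n(y)+\Gamma_n(-y)\ge2e^{-(2n+1)y^2/4}\,\Gamma_n(0).$$
Integrating over $|y|\le(2n+1)^{-1/2}$, we find $\int_{-1}^1\psi\,\Gamma_n\ge c_1(AB)^nn^{-2}$ with $c_1>0$. This is unbounded in $n$, a contradiction. ∎

## 5. Regular Solutions of the Nonlocal Fordy–Kulish System

**Theorem 5.1.** *Let $\phi(x)\in\Delta(\alpha_0(x),\beta_0(x))$, with $\alpha_0,\beta_0\ge0$, and let $\theta I=I$ or $\alpha_0=\beta_0$. Assume one of the following conditions:*

*(i) $\alpha_0,\beta_0\in L^1\cap C_0$ and $\|\alpha_0\|_1\|\beta_0\|_1\le1$, with $T>0$ arbitrary;*

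*(ii) $4T\|\alpha_0\|_\infty\|\beta_0\|_\infty<1/e$.*

*Then there is a barrier satisfying the hypotheses of Theorem 3.1, so (3.1) has a solution with all the properties stated there. If the inequality in (i) is strict, then*
$$\sup_x\|q(t,x)\|\le\frac{\max\big(\|H_{t+T}\alpha_0\|_\infty,\ \|H_{t+T}\beta_0\|_\infty\big)}{1-\|\alpha_0\|_1\|\beta_0\|_1}. \tag{5.1}$$

*Proof.* If $(\alpha,\beta)$ is a barrier, then so is the pair with both entries equal to $\min(\alpha,\beta)$. When $\alpha_0=\beta_0$ we make this replacement at the end of the construction.

(ii) Choose constants $\alpha_1>\|\alpha_0\|_\infty$ and $\beta_1>\|\beta_0\|_\infty$ with $4T\alpha_1\beta_1<1/e$. Let $\omega$ be the smaller root of $\omega=\alpha_1\beta_1e^{4T\omega}$. Then
$$\alpha=\alpha_1e^{2\omega(t+T)},\qquad\beta=\beta_1e^{2\omega(t+T)} \tag{5.2}$$
is the required barrier.

(i) For small $\eta>0$ put
$$f_0=(1+\eta)\beta_0+\eta e^{-x^2}-\chi,\qquad g_0(x)=(1+\eta)\alpha_0(\epsilon_2x)+\eta e^{-x^2}.$$
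If the inequality in (i) is strict, take $\chi=0$.

In the case of equality, choose a compact interval $J$ inside an open interval on which $\beta_0>0$. Whenever $f_0\ge\beta_0/2$, formula (4.2) gives $u_1(-T,\cdot)\ge c_2>0$ on $J$, with $c_2$ independent of $\eta$. Take a nonzero continuous $\chi$ supported in $J$ with $0\le\chi\le\min(c_2,\beta_0/2)$.

In both cases $AB<1$ for small $\eta$. The solution from Lemma 4.1 is positive on the closed strip. Since $u\ge f+u_1$ and $v\ge g$, it satisfies
$$u(-T,x)\ge(1+\eta)\beta_0(x),\qquad v(T,\epsilon_2x)\ge(1+\eta)\alpha_0(x).$$

Put $\kappa=(1+\eta)^{-1/2}$ and
$$\beta=\kappa u+\delta e^t,\qquad\alpha=\kappa v^\sharp+\delta e^t,\qquad\delta>0.$$
With a constant $C$ depending only on $T$,
$$\beta_t-\beta_{xx}-2\beta^2\alpha^\sharp\ \ge\ 2(\kappa-\kappa^3)u^2v+\delta e^t-C\delta(u+v+\delta)^2 .$$
Outside a fixed compact set $u+v$ is small, so for small $\delta$ the second term dominates the third. On that compact set the first term has a positive minimum, and it dominates the third for small $\delta$. The inequality for $\alpha$ follows in the same way.

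Thus $(\alpha,\beta)$ is a barrier with $\kappa\alpha(-T)\ge\alpha_0$ and $\kappa\beta(-T)\ge\beta_0$. Since $q$ does not depend on the barrier, (5.1) follows from (4.3) on letting $\delta\to0$ and then $\eta\to0$. ∎

**Corollary 5.1.** *Let $\theta I=I$; this includes both equations of [2] with $\epsilon=-1$. Let $T$ and $b$ be arbitrary positive numbers. Every datum with values in $\Delta(0,b)$ has a unique solution with values in $\Delta(0,b)$. If $\phi$ takes values in the closed positive cone of $W_{\mathbb R}$, the solution is unique among all bounded $W_{\mathbb R}$-valued solutions.*

*Proof.* Apply case (ii) with $\alpha_0=0$, and let $\alpha_1\to0$ and $\beta_1\to b$ in (5.2).

Now let $\phi\ge0$, and let $q$ be any $W_{\mathbb R}$-valued solution with $\|q\|\le m$. Apply Lemma 3.1 on successive time intervals of length at most $1/(4m^2)$, starting at $t_0$, with
$$\tilde\alpha=\tilde\beta=m,\qquad\alpha=0,\qquad\beta=\frac{m}{1-2m^2(t-t_0)}.$$
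This shows that $q\ge0$, so $\theta q^\sharp\in\Delta(0,m)$. Apply the lemma again with $\tilde\alpha=\alpha=0$, $\tilde\beta=m$ and $\beta=\sup\|\phi\|$. It gives $q\in\Delta(0,\sup\|\phi\|)$, where uniqueness is already known. ∎

For $\epsilon=-1$, on any irreducible space, the solvable data therefore include a neighbourhood of $\mu(x)c$ for every tripotent $c$ and every bounded uniformly continuous $\mu\ge0$, however large.

**Theorem 5.2.** *The constants $1$ and $1/e$ in Theorem 5.1 are optimal. More precisely, let $c\ne0$ be a tripotent and let $\mu,\nu\ge0$ belong to $L^1\cap C_0$.*

1. *T- and PT-symmetric equations with $\epsilon=1$. The datum $\mu c$ has a bounded $\mathbb Rc$-valued solution for every $T$ if and only if $\|\mu\|_1\le1$. A constant datum $bc$ with $b>0$ has none if $4Tb^2>1/e$.*

2. *Equations in which $\theta$ fixes $I$ and exchanges two nonzero orthogonal idempotents $c_1,c_2$. The datum $\mu c_1-\nu c_2$ has a bounded solution in $\mathbb Rc_1+\mathbb Rc_2$ for every $T$ if and only if $\|\mu\|_1\|\nu\|_1\le1$.*

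3. *PT-symmetric equation with $\epsilon=-1$. Suppose that $\phi=\beta_1c$ near $+\infty$ and $\phi=-\alpha_1c$ near $-\infty$, where $\alpha_1,\beta_1>0$ and $4T\alpha_1\beta_1>1/e$. Then there is no bounded $\mathbb Rc$-valued solution. If $\|\mu\|_1\|\nu\|_1>1$ and $T$ is large, the data $(\mu(x-L)-\nu(-x-L))c$ have no $\mathbb Rc$-valued solutions bounded uniformly as $L\to\infty$, in contrast with (5.1).*

*Proof.* The existence statements follow from Theorem 5.1, together with the subtriple property in Theorem 3.1.

For nonexistence in case 1, write $q=uc$. Then $(u,u^\sharp)$ solves (4.1). In case 2, write $q=uc_1-yc_2$. Then $(u,y^\sharp)$ solves (4.1). Theorem 4.1 applies in both cases.

In case 3, write $q=yc$. The functions
$$u(t,x)=y(t,x+L),\qquad v(t,x)=-y(-t,-x-L)$$
solve (4.1). If they are uniformly bounded as $L\to\infty$, parabolic estimates give a locally uniform limit along a subsequence. The limit is a bounded real solution with data $(\beta_1,\alpha_1)$ or $(\mu,\nu)$, respectively. This contradicts Theorem 4.1. ∎

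**Example 1.** On $SU(4)/S(U(2)\times U(2))$, arrange the four fields of [2] as $q=\begin{pmatrix}q^1&q^2\\ q^4&q^3\end{pmatrix}$. The equations are as follows.

1. T-symmetric system: $\ q_t=q_{xx}+2\epsilon\,q\,q(-t,x)^\dagger q$.
2. PT-symmetric system: $\ q_t=q_{xx}+2\epsilon\,q\,q(-t,-x)^\dagger q$.

The condition $\phi\in\Delta(\alpha_0,\beta_0)$ reads
$$\phi^\dagger\phi\le\tfrac12(\beta_0-\alpha_0)(\phi+\phi^\dagger)+\alpha_0\beta_0I .$$
For either sign, both systems are solvable for every $T$ when $\phi\in C_0$ and $\int\|\phi\|\,dx\le1$. For $\epsilon=-1$ they are also solvable for every $T$ whenever $\phi+\phi^\dagger\ge\delta\,\phi^\dagger\phi$ for some constant $\delta>0$. For Hermitian $\phi\in L^1\cap C_0$ and $\epsilon=-1$, it suffices that $\int\|\phi_+\|\cdot\int\|\phi_-\|\le1$, where $\phi_\pm$ are the positive and negative parts of $\phi$.

**Example 2.** On $\mathbb{CP}^N$, regard $\phi=(\phi^1,\phi')$ as the first row of an $N\times N$ matrix whose other rows vanish. For $\alpha_0,\beta_0>0$, the condition $\phi\in\Delta(\alpha_0,\beta_0)$ becomes
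$$\frac{|2\phi^1+\alpha_0-\beta_0|^2}{(\alpha_0+\beta_0)^2}+\frac{|\phi'|^2}{\alpha_0\beta_0}\le1 .$$
Under (i) or (ii), the nonlocal vector equations with $\epsilon=-1$ are solvable for all such data. The first component can be arbitrarily large.

## 6. Concluding Remarks

The T- and PT-symmetric FK equations have regular solutions on arbitrarily long time intervals, under conditions whose constants do not depend on the symmetric space. The proof has two ingredients. The nonlinearity moves the balls $\Delta(\alpha,\beta)$ according to the scalar AKNS system, and that system has explicit positive solutions as long as the product of the masses is below one.

Some questions remain. Theorem 5.2 excludes solutions in the indicated real subspaces. For one complex field this means that existence or uniqueness fails there, since a nonreal solution has a distinct conjugate with the same datum. It does not exclude such conjugate pairs. For the T-symmetric equation with $\epsilon=-1$ our conditions are sufficient, but we do not know whether they can be relaxed. The P-symmetric equations and the derivative Fordy system of [2] are not covered by this method.
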